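\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PX}{\mathcal{P}(X)}
\newcommand{\prior}{\bar{q}_0}
\newcommand{\uh}{\widehat{u}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title{Engagement Maximization: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\'ebert and Zhong show that a principal who wants the attention of a
capacity-constrained agent should send one signal at an exponential time,
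drawing it from a finitely supported solution of a static problem. I give a
short, self-contained proof. The static solution is obtained by rounding,
pruning, and taking a limit in a finite-dimensional space. A single identity
then verifies Bayes-consistency, the capacity constraint, and the agent's
incentive to wait. Beyond elementary analysis and probability, the proof quotes
only the optional stopping theorem. It also works under weaker assumptions than
the original.
\end{abstract}

\noindent Key Words: Information Design, Rational Inattention, Optimal
Stopping, Dilution

\medskip
\noindent JEL Codes: D83, D86

\section{Introduction}

A platform that is paid for attention has to ration what it tells its users. A
user who learns everything at once leaves at once, and a user who expects to
learn too little never starts. \citet[henceforth HZ]{HZ} study this trade-off
when the user can process information only at a bounded rate. Their main
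theorem says that the platform should solve a static problem over distributions
of posteriors and then ``dilute'' the solution, staying silent until an
exponential time and delivering the whole signal at that
time.\footnote{This is their Theorem 1. All numbering and comparisons refer to
the arXiv text. The paper has been accepted at \emph{Theoretical Economics}; I
have not checked the proofs in that version.}

Three things must be shown: no policy beats the static problem, the static
problem has a finitely supported solution, and the dilution of that solution is
a feasible policy. The first takes a few lines, and I keep HZ's argument for
it. For the second, HZ quote a general theory of constrained information
design. For the third, they check the constraints by separate computations.

The contribution of this paper is a proof of the full theorem that needs
neither that theory nor those computations. It rests on two observations.

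\begin{itemize}
\item \textbf{Feasibility can wait until the limit.} Round a nearly optimal
distribution to a finite one, without trying to preserve the constraints. Prune
it by linear algebra until it has at most $|X|+1$ posteriors, where $X$ is the
set of states. Such distributions form a compact finite-dimensional family, and
the rounding errors vanish in the limit. Existence and finite support come out
together, with no topology on measures, extreme points, or multipliers.

\item \textbf{One identity governs the dynamics.} Under a dilution, every
function of the belief grows in expectation at a constant rate until the signal
arrives. The rate is zero for the belief itself, equals the agent's capacity
for the measure of information, and is at least her cost of delay for the value
of acting. These are the three conditions for feasibility.
\end{itemize}

The argument does not use HZ's smoothness assumptions or their assumption that
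the principal's first best is out of reach. It covers engagement measures that
are discontinuous at the boundary of the simplex. It also supplies a small step
missing from the original: the diluted distribution must put no mass on the
prior.

\subsection{Related Literature}

The model, the theorem, the static problem, and the dilution policy are all due
to HZ, and theirs is the only earlier proof of the theorem that I know. They
obtain the static solution from Theorem 4 of \citet{Zhong}. That result assumes
continuous integrands, and its proof draws on the theorems of Prokhorov,
Krein--Milman, Straszewicz, and Carath\'eodory and on a separating hyperplane.
HZ then verify the capacity constraint by an exponential estimate. For the
agent's incentives, they split each deviation according to whether it precedes
the signal, and use memorylessness at a stopping time inside a chain of
conditional expectations.

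Other results on constrained information design could replace \citet{Zhong},
and my Proposition \ref{prop:static} is not new as a statement. The bound
$|X|+1$ is due to \citet{LT}, who optimize over finite splittings of the prior.
\citet{DS} allow general measures and semicontinuous integrands, and establish
attainment, the reduction to finite support, and the support bound as separate
results. \citet{BTZ} use infinite-dimensional linear programming. One can also
appeal to the theorem of \citet{Richter} that finitely many moments are matched
exactly by a finitely supported measure. The proof here needs only an
approximate match, which rounding provides. Its pruning step is the classical
elimination behind the theorem of \citet{Caratheodory}, and its
semicontinuity step is the simplex case of \citet{GKR}. Both are written out.

The term ``dilution'' comes from \citet{PST}. Closely related policies appear
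in \citet{Knoepfle}, \citet{KS22}, and \citet{CZ}. The idea of comparing the
flow value of a possible signal with the cost of delay appears in
\citet{Knoepfle} in discrete time, and informally in Section 5 of HZ for the
model without a capacity constraint. The martingale that makes this comparison
exact is the compensated single jump of \citet{Dellacherie} and \citet{CM}, and
the resulting identity is an instance of Dynkin's formula. Thus the tools are
old. What I add is an arrangement of them that proves HZ's theorem directly.

Section \ref{sec:env} sets up the model, and Section \ref{sec:opt} derives the
optimal policy. Section \ref{sec:ext} recovers HZ's description of the static
solution by a multiplier, which the theorem does not need. Section
\ref{sec:conc} concludes. Appendix \ref{app:main} contains the entire proof of
the theorem.

\section{The Environment}\label{sec:env}

\subsection{The Agent's Problem}

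The state lies in a finite set $X$. Beliefs are vectors in the simplex $\PX$,
whose vertices are denoted $e_x$, and the prior is $\prior$. An agent who acts
at belief $q$ earns $\uh(q)=\max_{a\in A}\sum_x q_xu_{a,x}$, where $A$ is a
finite set of actions. Waiting costs her $\kappa>0$ per unit of time.

Her beliefs $(q_t)_{t\ge0}$ are the canonical c\`adl\`ag process in $\PX$, with
natural filtration $\{\F_t\}$. Given the law $P$ of this process, she chooses a
stopping time $\sigma$ to maximize $\E^P[\uh(q_\sigma)-\kappa\sigma]$. A
stopping time with infinite mean is worth $-\infty$.

\subsection{The Principal's Problem}

Information is measured by a continuous, strictly convex function
$H:\PX\to\mathbb{R}$, and the agent's capacity is $\chi>0$. Engagement is
measured by a convex function $G:\PX\to\mathbb{R}_+$. A policy consists of a
law $P$ and a recommended stopping time $\tau$. Following HZ, beliefs are held
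fixed after $\tau$.

\begin{defn}\label{def:feasible}
A policy $(P,\tau)$ is \emph{feasible} if, under $P$,
\begin{enumerate}
\item[(a)] $q_t$ is a martingale with $q_0=\prior$;
\item[(b)] $H(q_t)-\chi t$ is a supermartingale; and
\item[(c)] $\tau$ maximizes $\E^P[\uh(q_\sigma)-\kappa\sigma]$ over all
stopping times $\sigma$.
\end{enumerate}
The principal solves
\begin{equation}\tag{P}\label{eq:P}
J(\prior)=\sup_{(P,\tau)\text{ feasible}}\E^P[G(q_\tau)-G(\prior)].
\end{equation}
\end{defn}

\subsection{Discussion}

HZ also require $H$ to be twice continuously differentiable and strongly
convex, and they maintain a further condition (their Assumption 1) that I use
only in Section \ref{sec:ext}. The model above therefore contains theirs. The
proof uses only that $\uh$ is bounded and upper semicontinuous, so any convex
value of information would do as well.

Adding constants to $\uh$, $H$, and $G$ changes nothing. From here on I
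normalize
\[
\uh(\prior)=H(\prior)=G(\prior)=0,
\qquad\text{and write}\qquad U=\uh-\frac{\kappa}{\chi}H .
\]
All four functions are bounded. For $G$, this holds because it was nonnegative
before the normalization and is at most $\max_xG(e_x)$.

I use the optional stopping theorem in the following form
\citep[Theorem 1.3.22]{KaratzasShreve}. If $(Y_t)_{0\le t\le\infty}$ is a
right-continuous supermartingale with a last element $Y_\infty$, then
$\E[Y_\sigma]\le\E[Y_0]$ for every stopping time $\sigma$, with equality if $Y$
is a martingale. The same holds on a finite horizon $[0,t]$.

\section{Optimal Policy}\label{sec:opt}

Let $\Pi(\prior)$ be the set of Borel probability measures on $\PX$ with mean
$\prior$. HZ's relaxed problem is
\begin{equation}\tag{R}\label{eq:R}
\bar J(\prior)=\sup_{\pi\in\Pi(\prior)}\E^\pi[G]
\quad\text{s.t.}\quad \E^\pi[U]\ge0 .
\end{equation}
The point mass at $\prior$ is feasible, so $\bar J(\prior)\ge0$. The constraint
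says that the information is worth at least the cost of the time needed to
process it. Every feasible policy must pass this test.

\begin{lem}\label{lem:bound}
If $(P,\tau)$ is feasible, then the law of $q_\tau$ is feasible in
\eqref{eq:R}. Hence $J(\prior)\le\bar J(\prior)$.
\end{lem}
\begin{proof}
See Appendix \ref{app:bound}.
\end{proof}

The relaxed problem can be solved with a small number of posteriors.

\begin{prop}\label{prop:static}
Problem \eqref{eq:R} has a solution supported on at most $|X|+1$ beliefs. If
$\bar J(\prior)>0$, then no solution puts mass on $\prior$.
\end{prop}
\begin{proof}
See Appendix \ref{app:static}.
\end{proof}

\subsection{Implementation}

Let $\pi\in\Pi(\prior)$ have finite support and put no mass on $\prior$. Draw
$Q$ from $\pi$ and, independently, an exponential time $T$ with rate
$\alpha>0$. The \emph{$\alpha$-dilution} of $\pi$ is the process
\begin{equation}\label{eq:dilution}
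q_t=\prior\ \text{ for }t<T,\qquad q_t=Q\ \text{ for }t\ge T .
\end{equation}
Because $Q\ne\prior$, the agent observes $T$ as the jump time of her
belief.\footnote{To define the jump time on all canonical paths, take the first
$t$ at which $\sup_{s\le t}|q_s-\prior|$ is at least the distance from $\prior$
to $\Supp(\pi)$. This is an $\{\F_t\}$-stopping time, and it equals $T$ on the
paths \eqref{eq:dilution}.} The next lemma is all that we need to know about
this process.

\begin{lem}\label{lem:rate}
Let $f:\PX\to\mathbb{R}$ satisfy $f(\prior)=0$, and set
$r_f=\alpha\,\E^\pi[f]$. Under the $\alpha$-dilution of $\pi$, the process
$f(q_t)-r_f\,(t\wedge T)$ is a martingale, and for every stopping time
$\sigma$,
\begin{equation}\label{eq:rate}
\E[f(q_\sigma)]=r_f\,\E[\sigma\wedge T].
\end{equation}
\end{lem}
\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

In expectation, then, the agent is paid a constant wage $r_{\uh}$ until the
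signal arrives and nothing afterwards. If $\alpha$ exhausts her capacity, the
constraint in \eqref{eq:R} says exactly that this wage covers her cost of
delay.

\begin{prop}\label{prop:implement}
Let $\pi$ be feasible in \eqref{eq:R}, with finite support and no mass on
$\prior$. Then $\E^\pi[H]>0$. For $\alpha=\chi/\E^\pi[H]$, the law and the jump
time of the $\alpha$-dilution of $\pi$ form a feasible policy, which gives the
principal $\E^\pi[G]$.
\end{prop}
\begin{proof}
See Appendix \ref{app:implement}.
\end{proof}

Together these results give the theorem.

\begin{thm}[H\'ebert and Zhong]\label{thm:main}
For every $\prior\in\PX$ we have $J(\prior)=\bar J(\prior)$, and \eqref{eq:R}
has a solution $\pi^*$, supported on at most $|X|+1$ beliefs, with the
following properties.
\begin{enumerate}
\item[(i)] If $\Supp(\pi^*)=\{\prior\}$, then every feasible policy solves
\eqref{eq:P}.
\item[(ii)] If not, then the law and the jump time of the $\alpha^*$-dilution
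of $\pi^*$ solve \eqref{eq:P}, where
$\alpha^*=\chi/\E^{\pi^*}[H(q)-H(\prior)]$.
\end{enumerate}
When $\bar J(\prior)>0$, the conclusion of (ii) holds for every finitely
supported solution of \eqref{eq:R}.
\end{thm}
\begin{proof}
See Appendix \ref{app:thm}.
\end{proof}

\subsection{Illustrative Examples}

Let $X=\{L,R\}$ with a uniform prior, and write $z=q_R-\frac12$. In both
examples $H=z^2$, $\chi=1$, and $\kappa=4$.

\paragraph{Example 1: The wage.} Let $\uh=|z|$ and $G=H$. The constraint in
\eqref{eq:R} gives
\[
4\,\E^\pi[z^2]\le\E^\pi[|z|]\le\big(\E^\pi[z^2]\big)^{1/2},
\]
so $\E^\pi[G]\le\frac1{16}$. Equal weights on $z=\pm\frac14$ attain this bound.
The signal arrives at rate $\alpha^*=16$, and the agent's wage is
$r_{\uh}=16\cdot\frac14=\kappa$. She is just willing to wait.

\paragraph{Example 2: Mass on the prior.} Let $\uh=\max\{0,2|z|-\frac14\}$ and
$G=\max\{0,|z|-\frac14\}$. Then
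\[
U=\max\big\{-4z^2,\ -(2|z|-\tfrac12)^2\big\}
\]
is zero at $z\in\{0,\pm\frac14\}$ and negative elsewhere. The feasible
distributions are those with mean zero on these three points. All of them have
value zero, so all are optimal. The uniform one is non-degenerate, but under
its dilution the belief never moves with probability $\frac13$. Waiting for a
jump is then worth $-\infty$.

This example satisfies HZ's assumptions. Their Proposition 2, which is stated
for every non-degenerate feasible $\pi$, therefore needs the proviso that $\pi$
put no mass on the prior. Their theorem is unaffected, since it allows us to
choose $\pi^*$.

\section{Extension: The Multiplier}\label{sec:ext}

HZ also describe the solutions of \eqref{eq:R} as solutions of a rational
inattention problem with an added weight on engagement. Once Proposition
\ref{prop:static} is in hand, this follows from one separating line in the
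plane. The hypothesis below is contained in their Assumption 1.

\begin{prop}\label{prop:multiplier}
Suppose that no maximizer of $\E^\pi[G]$ over $\Pi(\prior)$ is feasible in
\eqref{eq:R}. Then there is a $\lambda\ge0$ such that every solution $\pi^*$ of
\eqref{eq:R} maximizes $\E^\pi[U+\lambda G]$ over $\Pi(\prior)$. Moreover,
$\E^{\pi^*}[U]=0$.
\end{prop}
\begin{proof}
See Appendix \ref{app:multiplier}.
\end{proof}

In this case the optimal dilution has $r_{\uh}=\kappa$. By \eqref{eq:rate}, the
agent gains nothing over acting immediately, which is HZ's conclusion that the
principal takes the whole surplus.

\section{Conclusion}\label{sec:conc}

The optimality of dilution follows from optional stopping, a linear dependence,
a convergent subsequence, and the mean of an exponential random variable. I
have not revisited HZ's further results on extreme beliefs and on credibility
without commitment.

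\appendix

\section{Omitted Proofs for Section \ref{sec:opt}}\label{app:main}

\subsection{Proof of Lemma \ref{lem:bound}}\label{app:bound}

\begin{proof}
Comparing $\tau$ with stopping at once gives
$\kappa\,\E[\tau]\le\E[\uh(q_\tau)]$. In particular, $\tau$ is almost surely
finite. Optional stopping on $[0,t]$ gives $\E[q_{\tau\wedge t}]=\prior$ and
$\E[H(q_{\tau\wedge t})]\le\chi\,\E[\tau]$. Letting $t\to\infty$, bounded
convergence yields $\E[q_\tau]=\prior$ and
$\frac{\kappa}{\chi}\E[H(q_\tau)]\le\kappa\,\E[\tau]\le\E[\uh(q_\tau)]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:static}}\label{app:static}

\begin{proof}
The function $U$ is continuous, and $G$ is upper semicontinuous. To see the
latter, take beliefs $p,q$ and let $\theta=\min\{p_x/q_x:q_x>0\}$. Then
$p=\theta q+\sum_x(p_x-\theta q_x)e_x$ is a convex combination, so
$G(p)\le\theta G(q)+(1-\theta)\max_xG(e_x)$, and $\theta\to1$ as $p\to q$.

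\emph{Round.} Fix $k\ge1$ and a feasible $\pi$ with
$\E^\pi[G]\ge\bar J(\prior)-1/k$. The map $q\mapsto(q,U(q),G(q))$ is bounded
and Borel, so $\PX$ splits into finitely many nonempty Borel sets on each of
which every coordinate of this map varies by at most $1/k$. Move the mass of
each set to one of its points. The resulting finitely supported measure $\pi_k$
satisfies
\begin{equation}\label{eq:approx}
\big\|\E^{\pi_k}[q]-\prior\big\|_\infty\le\frac1k,\qquad
\E^{\pi_k}[U]\ge-\frac1k,\qquad
\E^{\pi_k}[G]\ge\bar J(\prior)-\frac2k .
\end{equation}

\emph{Prune.} Suppose that $\pi_k$ puts weights $w_i>0$ on more than $|X|+1$
beliefs $q^i$. The vectors $(q^i,U(q^i))\in\mathbb{R}^{|X|+1}$ are linearly
dependent, so $\sum_ic_iq^i=0$ and $\sum_ic_iU(q^i)=0$ for some $c\ne0$. Choose
the sign of $c$ so that $\sum_ic_iG(q^i)\ge0$. The coordinates of each $q^i$
sum to one, so $\sum_ic_i=0$ and some $c_i$ is negative. Replace $w$ by $w+sc$,
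raising $s$ from zero until a weight vanishes. This removes a belief and
preserves \eqref{eq:approx}. Repeat until at most $|X|+1$ beliefs remain.

\emph{Take the limit.} List each $\pi_k$ as $|X|+1$ pairs of a weight and a
belief, allowing zero weights. Along a subsequence all the pairs converge, and
their limits define a probability measure $\pi^*$. Term by term,
$\limsup\E^{\pi_k}[f]\le\E^{\pi^*}[f]$ along this subsequence for every bounded
upper semicontinuous $f$. Applied to $f=\pm q_x$, $U$, and $G$, this turns
\eqref{eq:approx} into $\E^{\pi^*}[q]=\prior$, $\E^{\pi^*}[U]\ge0$, and
$\E^{\pi^*}[G]\ge\bar J(\prior)$. So $\pi^*$ solves \eqref{eq:R}.

Finally, let $\bar J(\prior)>0$, and let a solution put mass $m$ on $\prior$.
Then $m<1$. Since $q-\prior$, $U$, and $G$ vanish at $\prior$, conditioning on
$q\ne\prior$ divides their expectations by $1-m$. The conditional measure is
feasible and has value $\bar J(\prior)/(1-m)$, so $m=0$.
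\end{proof}

\subsection{Proof of Lemma \ref{lem:rate}}\label{app:rate}

\begin{proof}
For every $t$,
\[
\E\big[f(Q)-r_fT\,\big|\,\F_t\big]=f(q_t)-r_f\,(t\wedge T).
\]
Indeed, on $\{T\le t\}$ both $T$ and $Q$ have been observed. The event
$\{T>t\}$ is an atom of $\F_t$, on which the left side is
$\E^\pi[f]-r_f\,(t+1/\alpha)=-r_ft$, as is the right side. The right side is
therefore a right-continuous martingale, with initial value zero and last
element $f(Q)-r_fT$. Optional stopping gives \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:implement}}\label{app:implement}

\begin{proof}
Strict convexity gives $\E^\pi[H]>H(\prior)=0$. Each condition of Definition
\ref{def:feasible} is a case of Lemma \ref{lem:rate}.
\begin{enumerate}
\item[(a)] For $f(q)=q_x-\bar q_{0,x}$ we have $r_f=0$, so $q_t$ is a
martingale.
\item[(b)] We have $r_H=\chi$, so $H(q_t)-\chi t$ is a martingale minus the
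nondecreasing process $\chi\,(t-T)^+$.
\item[(c)] We have $r_{\uh}=\chi\,\E^\pi[\uh]/\E^\pi[H]\ge\kappa$, because
$\E^\pi[U]\ge0$. By \eqref{eq:rate}, stopping at $\sigma$ is worth
$\E[r_{\uh}\,(\sigma\wedge T)-\kappa\sigma]$. On every path, the expression in
brackets is largest at $\sigma=T$.
\end{enumerate}
Since $q_T=Q$, the principal receives $\E^\pi[G]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:thm}

\begin{proof}
Suppose that $\bar J(\prior)>0$. By Proposition \ref{prop:static}, there is a
solution with at most $|X|+1$ beliefs, and no solution puts mass on $\prior$.
By Proposition \ref{prop:implement}, the dilution of any finitely supported
solution is feasible and earns $\bar J(\prior)$. By Lemma \ref{lem:bound}, no
feasible policy earns more.

Suppose that $\bar J(\prior)=0$, and let $\pi^*$ be the point mass at $\prior$.
Constant beliefs with $\tau=0$ are feasible. Every feasible policy earns at
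most zero by Lemma \ref{lem:bound}, and at least zero by Jensen's
inequality.\footnote{Jensen's inequality does not require $G$ to be continuous.
A measure with mean $\prior$ is carried by the face of the simplex that has
$\prior$ in its relative interior, and on that face $G$ has a supporting affine
function at $\prior$.} So every feasible policy is optimal.
\end{proof}

\section{Omitted Proof for Section \ref{sec:ext}}

\subsection{Proof of Proposition \ref{prop:multiplier}}\label{app:multiplier}

\begin{proof}
The convex set $\{(\E^\pi[U],\E^\pi[G]):\pi\in\Pi(\prior)\}$ misses the open
quadrant $(0,\infty)\times(\bar J(\prior),\infty)$. A line separating them
gives $a,b\ge0$, not both zero, with
\[
a\,\E^\pi[U]+b\,\E^\pi[G]\le b\,\bar J(\prior)
\qquad\text{for all }\pi\in\Pi(\prior).
\]
If $a=0$, a solution of \eqref{eq:R} would maximize $\E^\pi[G]$ over
$\Pi(\prior)$, contrary to the hypothesis. So $a>0$; set $\lambda=b/a$. Any
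solution $\pi^*$ has $\E^{\pi^*}[G]=\bar J(\prior)$ and $\E^{\pi^*}[U]\ge0$.
The displayed inequality then holds with equality at $\pi^*$, which gives both
claims.
\end{proof}

\end{document}
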